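\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Theorem}[thm]{Theorem}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ccote}[thm]{}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\sq}{\mathrm{Sq}}
\newcommand{\lt}[1]{\ell t_{#1}}
\newcommand{\skel}[2]{\mathrm{Sk}^{#1}_{#2}}

\title{Conjugation spaces and fixed points\\ of compatible torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

An involution $\tau$ of a space $X$ is \emph{compatible} with an action of a torus $T$ if
$$
\tau(g\cdot x)=g^{-1}\cdot\tau(x)\qquad(g\in T,\ x\in X).
$$
Duistermaat \cite{Du} studied compatible anti-symplectic involutions of a compact Hamiltonian $T$-manifold $M$. He showed that the mod $2$ cohomology of the real locus $M^\tau$ is assembled from that of $(M^T)^\tau$ as the cohomology of $M$ is from that of $M^T$, but with the Morse indices halved. Hausmann, Holm and Puppe captured this halving of degrees in the notion of a \emph{conjugation space}, and they used Morse theory to prove the following.

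\begin{Theorem}[{\cite[Theorem~8.3]{HHP}}]\label{T.Ham}
For $M$ and $\tau$ as above, $M$ is a conjugation space whenever $M^T$ is one.
\end{Theorem}

Hausmann and Holm \cite{HH} found a topological counterpart, recalled below as Theorem~\ref{T.HH}. It concerns a space $X$ without odd cohomology, and it replaces the symplectic form by conditions on the fixed points and the edges of the action. Their proof constructs an isomorphism $H^{2*}_T(X)\approx H^*_{T_2}(X^\tau)$, where $T_2=\{g\in T\mid g^2=1\}$, from two versions of the Chang--Skjelbred lemma \cite{CS} and a Mayer--Vietoris argument over the edges. It also uses finite approximations of the Borel construction $X_T$, and a double induction to correct an arbitrary section until the conjugation equation holds. We know of no other proof in the literature.

We give a short proof that needs none of these steps. We show that being a conjugation space amounts to the existence of equivariant lifts satisfying one identity between Steenrod squares. This identity does not mention the real locus, and the existence of such lifts passes both to subalgebras and to quotients. The theorem then follows from the two restriction maps
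$$
H^*(BT\times X^T)\ \hookleftarrow\ H^*(X_T)\ \twoheadrightarrow\ H^*(X).
$$
The argument never uses the hypothesis on the edges, so it proves a stronger statement.

Steenrod squares have a long history in this subject. Franz and Puppe \cite{FP} proved that they determine all the coefficients of the conjugation equation. Kharlamov and R\u{a}sdeaconu \cite{KR} explain that closely related results appear in Kalinin's earlier theory of effective spaces. Our Lemma~\ref{L.conj} can be deduced from the Franz--Puppe formula and the Adem relations in the symmetric form of Bullett and Macdonald \cite{BM}, which is the origin of the symmetry that we exploit. We prove the lemma directly, borrowing from \cite{FP} and \cite{HHP} the device of expanding a class by means of the frame and comparing powers of $u$.

Other characterizations of conjugation spaces are due to Olbermann \cite{Ol} and to Pitsch, Ricka and Scherer \cite{PRS}. Following a suggestion of Lannes, the latter authors also relate conjugation spaces to the work of Lannes and Zarati \cite{LZ} on the Singer functor; for more on this functor, see Powell \cite{Po}. Our lemmas are close in spirit to that algebra, although they use none of its results.

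Section~\ref{S.review} collects the definitions and classical facts that we need, and Section~\ref{S.results} states the results. The proof of the Hausmann--Holm theorem consists of Section~\ref{S.prelim} and the three steps \ref{step1}--\ref{step3}. The rest of Section~\ref{S.proofs} removes one further hypothesis.

\medskip
\noindent{\bf NOTE:} All cohomology is singular, with coefficients in the field $\bbz_2$, and all actions are continuous.

\section{A review of conjugation spaces}\label{S.review}

Let $Y$ be a space with an involution $\tau$, viewed as an action of $C=\{\mathrm{id},\tau\}$. The Borel cohomology $H^*_C(Y)=H^*(EC\times_CY)$ is an algebra over $H^*(BC)=\bbz_2[u]$, where $\deg u=1$. There are two restriction maps,
$$
\rho\colon H^*_C(Y)\to H^*(Y)\qquad\text{and}\qquad
r\colon H^*_C(Y)\to H^*_C(Y^\tau)=H^*(Y^\tau)[u].
$$
We call $Y$ an \emph{even cohomology space} if $H^{odd}(Y)=0$. Following \cite{HHP}, such a space is a \emph{conjugation space} if there are additive isomorphisms $\kappa\colon H^{2m}(Y)\to H^m(Y^\tau)$ and additive sections $\sigma\colon H^{2m}(Y)\to H^{2m}_C(Y)$ of $\rho$, for all $m\geq0$, that satisfy the \emph{conjugation equation}
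\begin{equation}\label{E.conj}
r\sigma(a)=\kappa(a)u^m+\lt{m}\qquad(a\in H^{2m}(Y)).
\end{equation}
Here $\lt{m}$ stands for terms of degree less than $m$ in $u$. The pair $(\kappa,\sigma)$ is an \emph{$H^*$-frame}. The only example that we need is $\bbc P^\infty$ with complex conjugation \cite[Example~3.7]{HHP}.

As in \cite{HH}, an action of a compact Lie group $G$ is \emph{good} if the space is $G$-homotopy equivalent to a finite $G$-CW-complex. An involution is good if the action of $C$ is. We shall use two classical facts.

\begin{ccote}\label{gysin}\emph{The Gysin sequence.}
The double cover $EC\times Y\to EC\times_CY$ gives an exact sequence
$$
H^{n-1}_C(Y)\xrightarrow{\,u\,}H^n_C(Y)\xrightarrow{\,\rho\,}H^n(Y)\longrightarrow H^n_C(Y)\xrightarrow{\,u\,}H^{n+1}_C(Y).
$$
Thus $\ker\rho=uH^*_C(Y)$, and $\rho$ is onto if and only if multiplication by $u$ is injective. In that case, any homogeneous lift of a homogeneous basis of $H^*(Y)$ is a $\bbz_2[u]$-basis of $H^*_C(Y)$. No finiteness is required of $Y$.
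\end{ccote}

\begin{ccote}\label{loc}\emph{The localization theorem.}
If $\tau$ is good, then $r$ becomes an isomorphism once $u$ is inverted \cite[Theorem~3.1.6]{AP}. If moreover $\rho$ is onto, then $H^*_C(Y)$ is a free $\bbz_2[u]$-module by \ref{gysin}. It follows that $r$ is injective and that $\dim H^*(Y^\tau)=\dim H^*(Y)<\infty$.
\end{ccote}

\section{Conjugation spaces and fixed points}\label{S.results}

Let $X$ be a $T$-space. For $G=T$ or $T_2$, let $\skel{G}{i}(X)$ be the set of points whose isotropy group has codimension at most $i$ in $G$, where $T_2$ is regarded as a $\bbz_2$-vector space. The \emph{edges} of $X$ are the closures of the components of $\skel{T}{1}(X)-X^T$. The main theorem of \cite{HH} is the following.

\begin{Theorem}[{\cite[Theorem~3.1]{HH}}]\label{T.HH}
Let an even cohomology space $X$ carry a good action of a torus $T$ and a compatible good involution $\tau$. Then $X$ is a conjugation space, provided that
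\begin{enumerate}
\item[(a)] $X^T$ is a conjugation space;
\item[(b)] every edge is $\tau$-invariant and is a conjugation space; and
\item[(c)] $\skel{T}{i}(X)=\skel{T_2}{i}(X)$ for $i=0,1$.
\end{enumerate}
\end{Theorem}

For $i=0$, condition (c) says that $X^T=X^{T_2}$. Theorem~\ref{T.HH} is therefore contained in the next statement, which is the one we prove.

\begin{Theorem}[Main Theorem]\label{T.main}
Let an even cohomology space $X$ carry a good action of a torus $T$ and a compatible good involution $\tau$. If $X^T$ is a conjugation space and $X^T=X^{T_2}$, then $X$ is a conjugation space.
\end{Theorem}

By iterating the argument, one can dispense with (c) altogether.

\begin{Theorem}\label{T.general}
Theorem~\ref{T.main} remains true without the hypothesis $X^T=X^{T_2}$.
\end{Theorem}

A discrete space with the trivial involution is a conjugation space. We thus obtain the following extension of the result on GKM actions in \cite[Corollary~3.2]{HH}.

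\begin{Corollary}
Let an even cohomology space $X$ carry a good action of a torus $T$ and a compatible good involution $\tau$. If $X^T$ is discrete and is fixed pointwise by $\tau$, then $X$ is a conjugation space. \qed
\end{Corollary}

\section{Preliminaries}\label{S.prelim}

\begin{ccote}\emph{Balanced classes.}
Let $Y$ be a space with an involution. Introduce a variable $v$ of degree $1$, and put $w=u+v$. For $x\in H^n_C(Y)$, define two elements of $H^*_C(Y)[v]$ of degree $2n$ by
$$
P_v(x)=\sum_{i=0}^n\sq^i(x)\,v^{n-i}
\qquad\text{and}\qquad
P_w(x)=\sum_{i=0}^n\sq^i(x)\,w^{n-i}.
$$
The substitution $v\mapsto u+v$ exchanges $v$ with $w$, and $P_v(x)$ with $P_w(x)$. By the Cartan formula, $P_v$ and $P_w$ extend to ring homomorphisms, and they are natural for equivariant maps. Since $P_v(u)=uv+u^2=uw$, we have
\begin{equation}\label{E.shift}
P_v(xu^k)=P_v(x)\,u^kw^k
\qquad\text{and}\qquad
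P_w(xu^k)=P_w(x)\,u^kv^k.
\end{equation}

We say that a class $x\in H^*_C(Y)$ is \emph{balanced} if $P_v(x)=P_w(x)$. We say that the space $Y$ is \emph{balanced} if every class in $H^*(Y)$ is the image under $\rho$ of a balanced class. The balanced classes form a graded subring of $H^*_C(Y)$, and they are preserved by pull-back along equivariant maps.
\end{ccote}

The next two lemmas show that, for a good involution, this notion agrees with that of a conjugation space.

\begin{Lemma}\label{L.conj}
Every conjugation space $Y$ is balanced.
\end{Lemma}

\begin{proof}
Let $a\in H^{2m}(Y)$. We show that $x=\sigma(a)$ is balanced. By \eqref{E.conj}, we have $r(x)=\sum_{k\leq m}b_ku^k$ with $b_k\in H^{2m-k}(Y^\tau)$. By \eqref{E.shift},
\begin{equation}\label{E.two}
rP_v(x)=\sum_{k\leq m}P_v(b_k)\,u^k(u+v)^k,
\qquad
rP_w(x)=\sum_{k\leq m}P_w(b_k)\,u^kv^k
\end{equation}
in $H^*(Y^\tau)[u,v]$. Here $P_v(b_k)$ does not involve $u$, and $\deg_uP_w(b_k)\leq 2m-k$. So both sums have degree at most $2m$ in $u$.

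Choose a basis $\{a_j\}$ of $H^*(Y)$, with $a_j\in H^{2m_j}(Y)$. By \ref{gysin}, we may write
$$
P_v(x)=\sum_jp_j(u,v)\,\sigma(a_j),
\qquad\text{and hence}\qquad
P_w(x)=\sum_jp_j(u,u+v)\,\sigma(a_j).
$$
Each nonzero $p_j\in\bbz_2[u,v]$ is homogeneous of degree $2d_j$, where $d_j=2m-m_j$. Since the classes $\kappa(a_j)$ are linearly independent, \eqref{E.conj} shows that every finite sum with coefficients $q_j\in\bbz_2[u,v]$ satisfies
$$
\deg_u r\Big(\sum_jq_j\,\sigma(a_j)\Big)=\max_j\,(\deg_uq_j+m_j).
$$
Therefore $p_j(u,v)$ and $p_j(u,u+v)$ have degree at most $d_j$ in $u$. By homogeneity, both are divisible by $v^{d_j}$. A nonzero $p_j$ is thus divisible by $v^{d_j}$ and by $w^{d_j}$, so it equals $(vw)^{d_j}$. This is unchanged when $v$ and $w$ are exchanged, whence $P_v(x)=P_w(x)$.
\end{proof}

\begin{Lemma}\label{L.back}
A balanced space $Y$ whose involution is good is a conjugation space.
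\end{Lemma}

\begin{proof}
Choose a degree-preserving additive section $\sigma$ of $\rho$ with balanced values, and let $0\neq a\in H^n(Y)$. As $r$ is injective by \ref{loc}, we can write
$$
r\sigma(a)=bu^k+\lt{k},\qquad 0\neq b\in H^m(Y^\tau),\quad m+k=n.
$$
This class is balanced, and the coefficients of $\lt{k}$ lie in $H^{>m}(Y^\tau)$. Apply $P_v$ and $P_w$, and compare the components in $H^m(Y^\tau)\otimes\bbz_2[u,v]$. By \eqref{E.shift}, we get
$$
b\,v^mu^kw^k=b\,w^mu^kv^k,
$$
so $k=m$ and $n=2m$. Hence $H^{odd}(Y)=0$, and \eqref{E.conj} holds if we define $\kappa(a)$ to be the coefficient of $u^m$ in $r\sigma(a)$. The map $\kappa$ is additive and injective. It is bijective because $\dim H^*(Y)=\dim H^*(Y^\tau)<\infty$ by \ref{loc}.
\end{proof}

\begin{ccote}\emph{Equivariant maps.}
The advantage of balanced spaces is that they are easy to compare, with no finiteness assumption and no information about real loci.
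\end{ccote}

\begin{Lemma}\label{L.maps}
\begin{enumerate}
\item[(i)] Let $f_i\colon Z\to Y_i$ be equivariant maps such that the images of the $f_i^*$ generate the ring $H^*(Z)$. If each $Y_i$ is balanced, then so is $Z$.
\item[(ii)] Let $f\colon Z\to Y$ be an equivariant map such that $f^*\colon H^*(Y)\to H^*(Z)$ is injective. If $Z$ is balanced, then so is $Y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The classes of $H^*(Z)$ that have a balanced lift form a subring, which contains the image of each $f_i^*$.

(ii) By \ref{gysin}, multiplication by $u$ is injective on $H^*_C(Z)$. We first check that $f^*\colon H^*_C(Y)\to H^*_C(Z)$ is injective. A nonzero class $y$ of least degree in its kernel would satisfy $\rho(y)=0$. Then $y=uy'$, and $y'$ would be a nonzero class of smaller degree in the kernel. We may therefore regard $H^*(Y)$ and $H^*_C(Y)$ as subalgebras of $H^*(Z)$ and $H^*_C(Z)$. In particular, multiplication by $u$ is injective on $H^*_C(Y)$, so $\rho$ is onto for $Y$ as well.

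Choose homogeneous balanced classes $z_j\in H^*_C(Z)$ such that the $\rho(z_j)$ form a basis of a complement of $H^*(Y)$ in $H^*(Z)$. By \ref{gysin}, applied to both spaces,
\begin{equation}\label{E.split}
H^*_C(Z)=H^*_C(Y)\oplus\bigoplus_j\bbz_2[u]\,z_j.
\end{equation}
Let $a\in H^n(Y)$, and let $z\in H^n_C(Z)$ be a balanced lift of $a$. It suffices to show that $z\in H^*_C(Y)$. Write
$$
z=y+\sum_{j\in J}u^{k_j}z_j,\qquad y\in H^n_C(Y),
$$
with $J$ finite. Since $\rho(z)\in H^*(Y)$, every $k_j$ is positive. Since $z$ and the $z_j$ are balanced, \eqref{E.shift} gives
\begin{equation}\label{E.key}
P_v(y)+P_w(y)=\sum_{j\in J}u^{k_j}\big(v^{k_j}+(u+v)^{k_j}\big)\,P_v(z_j).
\end{equation}
View both sides as polynomials in $v$. The factor $v^{k_j}+(u+v)^{k_j}$ is nonzero because $k_j>0$, and the leading coefficient of $P_v(z_j)$ is $z_j$. So the leading coefficient of the $j$-th summand is a nonzero element of $\bbz_2[u]\,z_j$. By \eqref{E.split}, these coefficients cannot cancel one another. If $J$ were nonempty, the right side of \eqref{E.key} would therefore have its leading coefficient outside $H^*_C(Y)$. But the left side lies in $H^*_C(Y)[v]$. Hence $J$ is empty and $z=y$.
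\end{proof}

\begin{ccote}\emph{The Borel construction of a torus action.}
Write $T=(S^1)^n$ and take $ET=(S^\infty)^n$, with $S^\infty\subset\bbc^\infty$. Then $BT=(\bbc P^\infty)^n$ and $H^*(BT)=\bbz_2[c_1,\dots,c_n]$, with $\deg c_i=2$. For a $T$-space $X$, let $X_T=ET\times_TX$ and $H^*_T(X)=H^*(X_T)$. A compatible involution of $X$ induces the involution $[e,x]\mapsto[\bar e,\tau(x)]$ of $X_T$. The projection $X_T\to BT$ is equivariant, and so is the fibre inclusion $x\mapsto[e_0,x]$, where each component of $e_0$ is $(1,0,0,\dots)$.
\end{ccote}

The last lemma is a standard form of the localization theorem (compare \cite[Proposition~4.5]{HH}). We include its proof.

\begin{Lemma}\label{L.torus}
Let $X$ be an even cohomology space with a good action of $T$. Then $H^*_T(X)\to H^*(X)$ is surjective and $H^*_T(X)\to H^*_T(X^{T_2})$ is injective.
\end{Lemma}

\begin{proof}
A $T$-homotopy equivalence restricts to one between the $T_2$-fixed sets, so we may assume that $X$ is a finite $T$-CW-complex. The Serre spectral sequence of $X_T\to BT$ lies in even degrees and hence collapses. This gives the surjectivity, and shows that $H^*_T(X)$ is free over $H^*(BT)$.

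A cell $T/K\times D^d$ outside the subcomplex $X^{T_2}$ has $T_2\not\subset K$. So some character $g\mapsto\prod g_i^{n_i}$ of $T$ is trivial on $K$ but not on $T_2$. Some $n_i$ is then odd, and the mod $2$ Chern class $\sum n_ic_i$ of the character is nonzero. This class restricts to zero in $H^*(BK)$, so it annihilates $H^*_T(T/K\times(D^d,S^{d-1}))\approx H^{*-d}(BK)$. By the exact sequences of triples, the product of these classes, one for each such cell, annihilates $H^*_T(X,X^{T_2})$. The kernel of $H^*_T(X)\to H^*_T(X^{T_2})$ is therefore a torsion submodule of a free module, and it vanishes.
\end{proof}

\section{Proof of the main results}\label{S.proofs}

Let $X$ satisfy the hypotheses of Theorem~\ref{T.main}.

\begin{ccote}\label{step1}\emph{$(X^T)_T$ is balanced.}
This space is $(\bbc P^\infty)^n\times X^T$ with the product involution. Each factor is a conjugation space, hence balanced by Lemma~\ref{L.conj}. By the K\"unneth formula, Lemma~\ref{L.maps}(i) applies to the projections onto the factors.
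\end{ccote}

\begin{ccote}\label{step2}\emph{$X_T$ is balanced.}
As $X^T=X^{T_2}$, the inclusion $(X^T)_T\to X_T$ is injective in cohomology by Lemma~\ref{L.torus}. Apply Lemma~\ref{L.maps}(ii).
\end{ccote}

\begin{ccote}\label{step3}\emph{$X$ is a conjugation space.}
The fibre inclusion $X\to X_T$ is surjective in cohomology by Lemma~\ref{L.torus}, so $X$ is balanced by Lemma~\ref{L.maps}(i). Since $\tau$ is good, Lemma~\ref{L.back} applies.
\end{ccote}

\noindent This proves Theorem~\ref{T.main}, and with it Theorem~\ref{T.HH}. \qed

\paragraph{Proof of Theorem~\ref{T.general}.}
The equality $X^T=X^{T_2}$ was used only in \ref{step2}, so we must show without it that $X_T$ is balanced. For this we do not assume that $\tau$ is good.

Let $K_j=\{g\in T\mid g^{2^j}=1\}$. The union of these groups is dense in $T$, and a finite $T$-CW-complex has finitely many isotropy groups. So the inclusion $X^T\subset X^{K_j}$ is a homotopy equivalence for some $j$, and we argue by induction on $j$. If $j=0$, then $(X^T)_T\to X_T$ is an isomorphism in cohomology, and we conclude by \ref{step1} and Lemma~\ref{L.maps}(ii).

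Suppose that $j>0$, and let $W=X^{T_2}$. We claim that $W$ is an even cohomology space. To check this, we may replace $X$ by a finite $T$-CW-complex. Orbits that are not points have Euler characteristic zero, so $\chi(X)=\chi(W)$. The Smith inequality \cite[Chapter~III, \S7]{Br} says that the total mod $2$ Betti number does not increase on passing to the fixed set of an involution. Applied successively to generators of $T_2$, it gives
$$
\dim H^*(W)\leq\dim H^*(X)=\chi(X)=\chi(W),
$$
which proves the claim.

Let $W'$ be the space $W$ with the new $T$-action defined by $g^2*x=g\cdot x$. This action is good and compatible with $\tau$. Moreover, $(W')^T=X^T$ and $(W')^{K_{j-1}}=X^{K_j}$. By induction, $W'_T$ is balanced.

Let $s\colon ET\to ET$ square all coordinates and then rescale each component to unit length. It satisfies $s(ge)=g^2s(e)$, commutes with conjugation and fixes $e_0$. Hence $[e,x]\mapsto[s(e),x]$ is an equivariant map $W_T\to W'_T$ that is the identity on the fibre $W$. By Lemma~\ref{L.torus}, $H^*(W'_T)\to H^*(W)$ is onto. The Leray--Hirsch theorem then shows that the ring $H^*(W_T)$ is generated by classes pulled back from $W'_T$ and from $BT$. Both spaces are balanced, the second as in \ref{step1}, so $W_T$ is balanced by Lemma~\ref{L.maps}(i). Finally, Lemmas~\ref{L.torus} and~\ref{L.maps}(ii), applied to $W_T\to X_T$, show that $X_T$ is balanced. \qed

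\section{Remarks}

\begin{ccote}
The two goodness assumptions are used separately: that of $\tau$ in Lemma~\ref{L.back}, and that of the $T$-action in Lemma~\ref{L.torus} and the last proof. We never need a cell structure adapted to both actions, nor any property of the $T_2$-action on $X^\tau$.
\end{ccote}

\begin{ccote}
The word ``balanced'' comes from the following example. Let $Y=\bbr^n\cup\{\infty\}$, with a linear involution having $q$ eigenvalues equal to $-1$. The equivariant Thom class $x\in H^n_C(Y)$ satisfies $P_v(x)=v^{n-q}w^qx$. It is balanced exactly when the two eigenspaces have the same dimension.
\end{ccote}

\begin{ccote}
The proof of Lemma~\ref{L.conj} also yields the formula of Franz and Puppe \cite[Theorem~1.1]{FP}. Indeed, the two sums in \eqref{E.two} are equal, and their coefficients of $u^{2m}$ are $P_v(b_m)$ and $\sum_kb_kv^k$. As $b_m=\kappa(a)$, this says that
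$$
r\sigma(a)=\sum_{i=0}^m\sq^i(\kappa(a))\,u^{m-i}.
$$
\end{ccote}

\begin{ccote}
Theorem~\ref{T.general} contains Theorem~\ref{T.Ham}. Smooth actions of compact Lie groups on closed manifolds are good. A generic component of the moment map is a Morse--Bott function with critical set $M^T$ and even indices, so $M$ is an even cohomology space whenever $M^T$ is one. This is the only point at which the symplectic form is needed.
\end{ccote}

\end{document}
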